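\documentclass[final,3p,times,twocolumn]{elsarticle}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\gev}{\,\mathrm{GeV}}
\newcommand{\tev}{\,\mathrm{TeV}}
\newcommand{\cms}{\,\mathrm{cm}^2}

\begin{document}
\begin{frontmatter}

\title{A Scattering Floor and a Mass Bound for Dark Matter from Conformal Sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider dark sectors that couple conformally to the Higgs field, so that the Higgs mass term is the only scale. For any dark gauge group, matter content and quartic potential, a sum rule fixes the tree-level scattering of dark matter on nucleons. At zero momentum transfer the cross section is at least $1.1\times10^{-47}\cms\,\kappa^4(m_Xm_r/\mathrm{GeV}^2)^2$, where $m_X$ is the dark matter mass, $m_r$ the reduced mass and $\kappa$ the Higgs coupling modifier. A similar floor holds for strongly coupled conformal sectors. Xenon data then exclude masses from $10\gev$ to $10\tev$ unless a dark scalar is very light. For fermions and vectors with one dark Higgs multiplet, this exception needs a portal coupling below $8\times10^{-8}$. Below $10\gev$ the real singlet cannot be a standard thermal relic, but we construct an anomaly-free fermion model that is one and that lies on the floor.
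\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}
The Higgs boson continues to behave as the Standard Model (SM) predicts, and its mass term remains the only dimensionful parameter known in the renormalizable Lagrangian. It is economical to suppose that the same parameter sets the mass of cold dark matter (CDM). Demir, Frank and Korutlu \cite{DFK} proposed to realize this with a conformal-invariant dark sector (DS) attached to the Higgs portal. In three examples (a real scalar, a $U(1)$ gauge boson and a fermion) they observed that weaker portal couplings give lighter particles, and reported agreement with the invisible Higgs width and the relic density. They did not compute the scattering on nuclei. Later work has shown that:
\begin{itemize}
\item Scale-free sectors can provide non-thermal CDM, by freeze-in at keV--MeV masses \cite{Kang,HKP} (see already \cite{McDonald}) or as an oscillating field \cite{Cosme}. The recent one-loop study of a single singlet, with the Higgs mass also generated radiatively, discards freeze-out and finds a freeze-in solution near $2.6$~MeV \cite{Belyaev}. Thermal relics are generally expected to need a scale of their own \cite{Walker}.
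\item In generic portal models with a dark Higgs field, the nuclear cross section depends on the dark scalar masses and mixing angles \cite{BKP}, and it can cancel altogether \cite{GLT}. Direct searches therefore do not bound the CDM mass in such models.
\end{itemize}
In this Letter we treat the whole class of theories proposed in \cite{DFK}, and obtain three results:
\begin{itemize}
\item The exchanges of all scalars sum to a universal amplitude. This gives a lower bound on the cross section, Eq.~(\ref{floor}), which extends to strong coupling, Eq.~(\ref{qfloor}).
\item The CDM mass cannot lie between $10\gev$ and $10\tev$, apart from a light-mediator exception that we quantify in Eqs.~(\ref{mD}) and (\ref{lpbound}).
\item The floor is attained by a thermal relic, so no second scale is needed for freeze-out.
\end{itemize}

Several of our tools are well known. Soft Higgs couplings are derivatives of masses \cite{LET}, and the homogeneity of quartic potentials underlies the Gildener--Weinberg analysis \cite{CW}. The gap that the Higgs field induces in a conformal sector was found in \cite{FRS}. A relation between mass and mixing angle arises in the reverse setup, where the only mass term belongs to a singlet \cite{BG}. Annihilation into light mediators is the secluded mechanism of \cite{PRV}; see \cite{Winkler} for Majorana fermions with independent mass parameters.

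The closest precedent for our floor is due to Essig \cite{Essig}. He expressed the exchange of a single Higgs boson through the fraction of the CDM mass that comes from electroweak breaking, and noted that it is a lower bound if nothing interferes destructively. What we add is the sum over any number of mixed scalars, for CDM that need not couple to the Higgs doublet at all, and the proof that this sum cannot cancel.

\section{A General Conformal Model for Dark Matter}
\label{sec:model}
Let the DS consist of SM singlets: gauge bosons of any group, Weyl fermions, and real scalars $\phi=(\phi_1,\dots,\phi_n)$. All their interactions have dimension four, and they reach the SM through the Higgs portal. With $H^\dagger H=h^2/2$, the most general potential is
\begin{equation}
V=-\frac{\mu^2}{2}h^2+\frac{\lambda_H}{4}h^4+\frac{h^2}{4}\phi^TP\phi+W(\phi),
\label{pot}
\end{equation}
where $P$ is a symmetric matrix and $W$ is a homogeneous quartic polynomial. The CDM particle $X$ is any massive state stabilized by a dark symmetry. We work at tree level until Section~\ref{sec:quantum}, and use $v=246.2\gev$ and $m_h=125.2\gev$.

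\subsection{Vacuum Conditions}
Let the vacuum be $h=v$, $\phi=w$, where $w$ may vanish. The scalar mass matrix is
\begin{equation}
\mathcal M^2=\begin{pmatrix}2\lambda_Hv^2 & v(Pw)^T\\ vPw & D\end{pmatrix},\qquad
D_{ij}=\frac{\partial^2V}{\partial\phi_i\partial\phi_j}.
\end{equation}
Goldstone directions are orthogonal to the gradient of every invariant function, in particular to $w$ and $Pw$. They do not mix with $h$, and we drop them. We assume that the vacuum is a nondegenerate minimum in the remaining directions, so that $\mathcal M^2$ and $D$ are positive definite.

The gradient $\partial V/\partial\phi$ is homogeneous of degree three in $(h,\phi)$ and vanishes in the vacuum. Euler's theorem therefore gives
\begin{equation}
Dw=-v^2Pw.
\label{euler}
\end{equation}
The condition $\partial V/\partial h=0$ reads $2\lambda_Hv^2+w^TPw=2\mu^2$. The two relations combine into
\begin{equation}
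\mathcal M^2\begin{pmatrix}v\\ w\end{pmatrix}=2\mu^2v\,e_h,
\label{ward}
\end{equation}
where $e_h$ is the unit vector along $h$.

Let $m_a$ be the scalar masses and $\kappa_a$ the $h$ components of the normalized eigenvectors. We write $\kappa$ for the component of the observed Higgs boson. At momentum transfer $q$ the $h$ propagator is
\begin{equation}
\Delta(q^2)=e_h^T(\mathcal M^2+q^2)^{-1}e_h=\sum_a\frac{\kappa_a^2}{m_a^2+q^2}.
\label{prop}
\end{equation}
No term is negative, and Eq.~(\ref{ward}) fixes the sum at $q=0$:
\begin{equation}
\Delta(0)=\frac{1}{2\mu^2}\ \ge\ \frac{\kappa^2}{m_h^2}.
\label{prop0}
\end{equation}

\subsection{Dark Scalars, Gauge Bosons and Fermions}
Rescale the background, $(v,w)\to t(v,w)$. The fermion mass matrix is linear in the fields, and the squared mass matrix of the gauge bosons is quadratic, so all their masses are multiplied by $t$. The scalar matrix becomes $t^2\mathcal M^2+(t^2-1)\mu^2e_he_h^T$. A scalar $X$ that carries a conserved dark charge is orthogonal to $e_h$, so its mass is also multiplied by $t$. For every spin, the couplings $g_h=\partial m_X/\partial h$ and $g=\partial m_X/\partial\phi$ thus obey
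\begin{equation}
v\,g_h+w\cdot g=m_X .
\label{homog}
\end{equation}
For a degenerate multiplet the couplings are matrices, and the right side multiplies the unit matrix.

A slow particle couples to a scalar field through the derivative of its mass. A nucleon couples only to $h$, with strength $f_Nm_N/v$, where $m_N=0.939\gev$ and $f_N\simeq0.30$ \cite{Cline}. The exchange of all scalars produces the momentum-space potential $-C(q^2)$, with
\begin{equation}
C=\frac{f_Nm_N}{v}\,(g_hx_h+g\cdot x_\phi),
\end{equation}
where $x=(x_h,x_\phi)$ solves $(\mathcal M^2+q^2)x=e_h$. The spin-independent cross section per nucleon is $\sigma=m_r^2C^2/\pi$, with $m_r=m_Xm_N/(m_X+m_N)$.

By definition $x_h=\Delta$. The lower block of the equation for $x$ is $(D+q^2)x_\phi=-vPw\,\Delta$. Using Eq.~(\ref{euler}), its solution is
\begin{equation}
x_\phi=\frac{\Delta}{v}\left[w-q^2(D+q^2)^{-1}w\right].
\end{equation}
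Equation~(\ref{homog}) now gives the sum rule
\begin{align}
C(q^2)&=\frac{f_Nm_Nm_X}{v^2}\,\Delta(q^2)\,G(q^2),\label{sumrule}\\
G(q^2)&=1-\frac{q^2}{m_X}\,g^T(D+q^2)^{-1}w .\label{G}
\end{align}
Hence $\sigma=\sigma_0\,(m_h^2\Delta\,G)^2$, where
\begin{align}
\sigma_0&=\frac{f_N^2m_N^2m_X^2m_r^2}{\pi v^4m_h^4}\nonumber\\
&=1.09\times10^{-47}\cms\left(\frac{m_Xm_r}{\mathrm{GeV}^2}\right)^2 .
\label{sigma0}
\end{align}
Since $G(0)=1$, Eq.~(\ref{prop0}) yields our main result,
\begin{equation}
\boxed{\ \sigma(0)=\left(\frac{m_h^2}{2\mu^2}\right)^2\sigma_0\ \ge\ \kappa^4\sigma_0\ }
\label{floor}
\end{equation}
For $w=0$ this is the familiar formula for a singlet scalar \cite{Cline} without a bare mass. Equation~(\ref{floor}) shows that no choice of spin, gauge group, vacuum or dark spectrum can reduce that value by more than the factor $\kappa^4$, which is measured to be close to one.

Kinetic mixing with hypercharge does not lower the floor for symmetric CDM. It adds a vector amplitude that has opposite signs for $X$ and $\bar X$, so the interference drops out of the total rate.

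\subsection{Light Dark Scalars}
The form factor $G$ differs appreciably from one only if a dark scalar is light. If $m_D^2$ is the lowest eigenvalue of $D$, the Cauchy--Schwarz inequality gives
\begin{equation}
|G-1|\le R\,\frac{q^2}{m_D^2+q^2},\qquad R=\frac{|g|\,|w|}{m_X}.
\label{Gbound}
\end{equation}
Here $R=0$ in an unbroken DS, and $R=1$ if $m_X\propto|\phi|$.

More can be said when the vacuum is \emph{aligned}, meaning $Pw=-\lambda_pw$ with $w\neq0$. By Schur's lemma this is automatic if $w$ lies in an irreducible multiplet that occurs only once, as in the gauge boson and fermion models of \cite{DFK}. Equation~(\ref{euler}) then says $Dw=\lambda_pv^2w$, so $\lambda_p>0$. Dark fermions and gauge bosons have $g_h=0$, and Eqs.~(\ref{homog}) and (\ref{G}) give
\begin{equation}
G(q^2)=\frac{\lambda_pv^2}{\lambda_pv^2+q^2}
\label{Galigned}
\end{equation}
for any $W$. Only the radial mode $\varphi$ along $w$ mixes with $h$. When $\lambda_p(v^2+|w|^2)\ll m_h^2$, its mass and mixing angle are
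\begin{equation}
m_\varphi^2\simeq\lambda_pv^2,\qquad \theta\simeq\frac{m_\varphi^2}{m_h^2}\frac{|w|}{v}.
\label{theta}
\end{equation}
In this limit $2\mu^2\simeq m_h^2$ and $\kappa\simeq1$, so the floor is attained.

\subsection{Quantum Corrections and Strong Coupling}
\label{sec:quantum}
At $q=0$ we can keep all orders in the dark couplings, while still treating $h$ at tree level. Let $m_X(h)$ be the exact mass of $X$, elementary or composite, in a constant background $h$. Let $U(h)$ be the Higgs potential including the vacuum energy of the DS.

A dilute nucleon gas of density $n_N$ adds $n_Nm_N(h)$ to $U$. This shifts the field and the CDM mass by
\begin{equation}
\delta h=-\frac{n_Nf_Nm_N}{v\,U''(v)},\qquad \delta m_X=\eta\,m_X\frac{\delta h}{v},
\end{equation}
where $\eta=d\ln m_X/d\ln h$. The same mass shift is the mean potential $-C(0)\,n_N$. Moreover, $1/U''(v)$ is the full propagator $\Delta(0)$. Its K\"all\'en--Lehmann representation has a non-negative weight and contains the term $\kappa^2/m_h^2$ of the narrow observed resonance. Thus Eq.~(\ref{sumrule}) holds with $G(0)=\eta$, and
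\begin{equation}
\sigma(0)\ge\eta^2\kappa^4\sigma_0 .
\label{qfloor}
\end{equation}

Suppose first that the DS is a unitary conformal field theory whose only deformation is $c\,H^\dagger H\,\mathcal O$, with $\mathcal O$ of dimension $d<4$. Its only scale is $|ch^2|^{1/(4-d)}$ \cite{FRS}, and every mass is proportional to it. Unitarity requires $d\ge1$ \cite{Mack}. Therefore
\begin{equation}
\eta=\frac{2}{4-d}\ge\frac23,\qquad \sigma(0)\ge\frac49\kappa^4\sigma_0 ,
\label{cft}
\end{equation}
however strong the coupling. Equation~(\ref{floor}) is the case $d=2$.

Suppose instead that the DS is weakly coupled, with running couplings. Loops then matter when they compete with a small quartic coupling. For a single radial mode, gauge bosons and Majorana fermions give \cite{CW}
\begin{equation}
V\supset\frac{\phi^4}{4}\left(\lambda+\beta\ln\frac{\phi}{|w|}\right)-\frac{\lambda_p}{4}h^2\phi^2,
\end{equation}
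with $\beta=B/(8\pi^2|w|^4)$ and $B=3\sum m_V^4-2\sum m_F^4$. The minimum satisfies
\begin{equation}
\left(\lambda+\frac\beta4+\beta\ln\frac{\phi}{|w|}\right)\phi^2=\frac{\lambda_p}{2}h^2 ,
\end{equation}
and the curvature there is $m_\varphi^2=\lambda_pv^2+\beta|w|^2$. Differentiating with respect to $h$, we find for $m_X\propto\phi$
\begin{equation}
\eta=\frac{\lambda_pv^2}{m_\varphi^2}=1-\frac{B}{8\pi^2|w|^2m_\varphi^2}.
\label{eta}
\end{equation}
So $\eta$ is the share of $m_\varphi^2$ supplied by the Higgs field. Models in which the DS generates its own scale, such as \cite{HS}, have small $\eta$ and lie outside the class studied here.

Finally, Higgs loops generate dark mass terms, with $16\pi^2\,dm_\phi^2/d\ln Q=-4\mu^2P$. If these terms vanish at a high scale $\Lambda$, the leading logarithm replaces $h^2$ in the portal by $h^2+\epsilon v^2$, where
\begin{equation}
\epsilon=\frac{\mu^2}{2\pi^2v^2}\ln\frac{\Lambda}{m_h}\simeq0.0066\ln\frac{\Lambda}{m_h}.
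\end{equation}
This divides $\eta$ by $1+\epsilon$, a reduction of about $20\%$ even if $\Lambda$ is the Planck mass.

\section{Phenomenological Implications}
\label{sec:pheno}
We first use the floor to bound the CDM mass. We then examine Higgs decays and the relic density in the range that remains.

\subsection{Bounds from Direct Searches}
The $90\%$ CL limit of LZ \cite{LZ} reaches $2.2\times10^{-48}\cms$ at $40\gev$. We use only the fact that, between $10\gev$ and $10\tev$, the published curve lies below
\begin{equation}
\bar\sigma=10^{-46}\cms\times\max(1,\,m_X/\mathrm{TeV}).
\end{equation}
We regard a model as excluded if its rate exceeds that of a contact interaction of strength $\bar\sigma$ at every recoil energy in the search. The overall Higgs signal strength cannot exceed $\kappa^2$. Its measured values, $1.05\pm0.06$ and $1.002\pm0.057$ \cite{Higgs}, allow the conservative choice $\kappa^2\ge0.85$.

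For $m_X\ge10\gev$, Eq.~(\ref{sigma0}) gives
\begin{equation}
\sigma_0\ge8.0\times10^{-46}\cms\,(m_X/10\gev)^2 .
\end{equation}
Equation~(\ref{prop}) gives $m_h^2\Delta\ge\kappa^2$, up to a negligible term of order $q^2/m_h^2$. A particle in this mass range can therefore make up the CDM only if
\begin{equation}
|G(q^2)|<\frac{4.2\gev}{\min(m_X,1\tev)}\le0.42
\label{survive}
\end{equation}
at some momentum transfer probed by the search.

The recoil energies are below $100$~keV and the xenon mass is $m_A\le127\gev$, so $q^2\le0.0254\gev^2$. By Eq.~(\ref{Gbound}), condition (\ref{survive}) fails at tree level whenever
\begin{equation}
m_D>0.21\sqrt R\gev .
\label{mD}
\end{equation}
\emph{In every such conformal sector, CDM masses from $10\gev$ to $10\tev$ are excluded.} The upper end is only where the published curve stops; the conflict grows with the mass. For $G\simeq1$, a $40\gev$ particle has $\sigma_0=1.5\times10^{-44}\cms$ and can form at most about $2\times10^{-4}$ of the local CDM.

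The exclusion also covers the strongly coupled sectors of Eq.~(\ref{cft}), because $2/3>0.42$. There we must assume that the mediator masses and the inverse size of $X$ are well above $q$, so that $G\simeq\eta$. Under the same assumption, the loops in Eq.~(\ref{eta}) can lift the exclusion only by supplying more than $58\%$ of $m_\varphi^2$.

For a fermion or gauge boson in an aligned vacuum, we can drop assumption (\ref{mD}). Halo speeds in the laboratory are below $2.7\times10^{-3}$, so
\begin{equation}
q\le q_{\max}=5.4\times10^{-3}\,\frac{m_Xm_A}{m_X+m_A}.
\end{equation}
Measure masses in GeV. For $m_X\le10^3$, Eqs.~(\ref{Galigned}) and (\ref{survive}) require
\begin{align}
\lambda_pv^2&<\frac{4.2\,q_{\max}^2}{m_X-4.2}\le1.23\times10^{-4}F_1F_2,\\
F_1&=\frac{m_X}{m_X-4.2},\qquad F_2=\frac{m_Xm_A^2}{(m_X+m_A)^2}.\nonumber
\end{align}
For $10\le m_X\le30$ we have $F_1<1.73$ and $F_2<19.7$. For $m_X\ge30$ we have $F_1<1.163$ and $F_2\le m_A/4$. In both cases $F_1F_2<37$, so $\lambda_pv^2<4.6\times10^{-3}$. For $m_X>10^3$ we use $q_{\max}^2<0.48$ and find $\lambda_pv^2<2.1\times10^{-3}$. Over the whole range, survival at tree level thus requires
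\begin{equation}
\lambda_p<8\times10^{-8},\qquad m_\varphi<70\ \mathrm{MeV}.
\label{lpbound}
\end{equation}
This reverses the trend seen in \cite{DFK} at fixed dark couplings: heavy conformal CDM of this kind is allowed only if its portal coupling is feeble.

\subsection{Bounds on the Higgs Invisible Width}
When all dark states are much lighter than the Higgs boson, its inclusive width into the DS can be computed in the symmetric phase. The vertex $\frac12v\,\delta h\,\phi^TP\phi$ gives
\begin{equation}
\Gamma_{\rm DS}=\frac{v^2\,\mathrm{tr}P^2}{32\pi m_h}.
\label{width}
\end{equation}
This equals the expansion rate at $T=m_h$, about $2\times10^{-14}\gev$, when $(\mathrm{tr}P^2)^{1/2}\simeq7\times10^{-8}$. The bound (\ref{lpbound}) therefore lies at about the coupling needed to bring the DS into equilibrium through Higgs decays.

For scalar CDM in an unbroken DS, the eigenvalue of $P$ is $2m_X^2/v^2$. With a SM width of $4.1$~MeV, each real component contributes
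\begin{equation}
\mathrm{BR}(h\to XX)\simeq1.3\%\,(m_X/10\gev)^4 .
\end{equation}
The mass bound keeps this below $1.3\%$, eight times smaller than the direct limit of $10.7\%$ \cite{inv}. For a single dark Higgs multiplet with $n$ real components, Eq.~(\ref{theta}) gives instead
\begin{equation}
\mathrm{BR}(h\to\mathrm{DS})\simeq0.32\%\;n\,(m_\varphi/10\gev)^4 .
\label{BRphi}
\end{equation}
This is below $0.32\%$ per component if the CDM is heavy enough to annihilate into $\varphi\varphi$ at rest.

\subsection{Bounds from Relic Density}
We now ask which candidates below $10\gev$ can arise from standard freeze-out. This needs $\langle\sigma v_{\rm rel}\rangle\gtrsim2\times10^{-26}\,\mathrm{cm^3/s}\simeq1.7\times10^{-9}\gev^{-2}$ \cite{Steigman}.

\emph{Real scalar.} A lone singlet $S$ has the $hSS$ coupling $2m_S^2/v$. The standard annihilation formula \cite{Cline} becomes
\begin{equation}
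\sigma v_{\rm rel}=\frac{4m_S^3\,\Gamma_h(2m_S)}{v^2(m_h^2-4m_S^2)^2},
\end{equation}
where $\Gamma_h(2m_S)<1$~MeV is the width of a SM Higgs boson of mass $2m_S<20\gev$. The cross section is below $3\times10^{-13}\gev^{-2}$, which is far too small. At $m_S\simeq0.74\gev$, the point selected in \cite{DFK}, it falls short by at least seven orders of magnitude. Yet Eq.~(\ref{width}) gives $\Gamma_{\rm DS}=1.6\times10^{-9}\gev$ there, so $S$ does reach equilibrium. That point is thus not a freeze-out solution, in line with what is known about light singlets.

\emph{Gauge boson.} The process $A'A'\to\varphi\varphi$ occurs in the $s$ wave. Planck requires \cite{Planck}
\begin{equation}
f_{\rm eff}\frac{\langle\sigma v_{\rm rel}\rangle}{m_X}<3.2\times10^{-28}\,\frac{\mathrm{cm^3}}{\mathrm{s\,GeV}},
\end{equation}
where $f_{\rm eff}$ is the efficiency of energy deposition. For $f_{\rm eff}\ge0.16$, as is typical of visible final states \cite{Slatyer}, a velocity-independent thermal cross section then needs $m_X>10\gev$. Planck thus removes the range that LZ leaves open. This argument does not cover resonant or kinematically forbidden annihilation, or invisible final states.

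\emph{Fermion.} A $p$-wave process avoids the Planck bound. Take a $U(1)_D$ gauge theory with coupling $e_D$, a scalar $\Phi$ of charge $1$, and Weyl fermions $\psi_\pm$ of charges $\pm\frac12$, so that the anomalies cancel. The interactions are
\begin{align}
\mathcal L\supset{}&-\frac{y}{\sqrt2}\left(\Phi^*\psi_+\psi_++\Phi\,\psi_-\psi_-+\mathrm{h.c.}\right)\nonumber\\
&-\lambda|\Phi|^4+\lambda_pH^\dagger H|\Phi|^2 .
\end{align}
Dark charge conjugation makes the Yukawa couplings equal and forbids kinetic mixing. Conformal invariance forbids the mass term $\psi_+\psi_-$, and so each fermion has its own $\mathbb Z_2$ parity. The potential is bounded below for $\lambda,\lambda_H>0$ and $\lambda_p^2<4\lambda\lambda_H$.

Write $\Phi=(w+\varphi)/\sqrt2$, with $w^2=\lambda_pv^2/2\lambda$. The spectrum contains two stable Majorana fermions $\chi_\pm$ of mass $m=yw$, the scalar $\varphi$, and a gauge boson of mass $e_Dw$. We take $e_Dw>2m$, so that the gauge boson decays into fermion pairs. Each species annihilates through $\chi\chi\to\varphi\varphi$. The cubic scalar vertex is $3m_\varphi^2/w$, and the amplitude is
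\begin{align}
\mathcal A={}&-y^2\,\bar{\rm v}_2\left[\frac{2m-\slashed k_1}{t-m^2}+\frac{2m-\slashed k_2}{u-m^2}\right]{\rm u}_1\nonumber\\
&-\frac{3y\,m_\varphi^2}{w\,(s-m_\varphi^2)}\,\bar{\rm v}_2{\rm u}_1 .
\end{align}
Let $\mathbf p$ and $\mathbf k$ be the initial and final momenta in the centre-of-mass frame. Define $z=m_\varphi^2/m^2$ and $\mathbf J=\bar{\rm v}_2\boldsymbol\gamma\,{\rm u}_1$. The Dirac equation gives $\bar{\rm v}_2\gamma^0{\rm u}_1=0$ and $m\,\bar{\rm v}_2{\rm u}_1=-\mathbf p\cdot\mathbf J$. To first order in $\mathbf p$, the fermion denominators are $-m^2(2-z)\pm2\,\mathbf p\cdot\mathbf k$, and $\mathbf k^2=m^2(1-z)$. Hence
\begin{gather}
\mathcal A=-\frac{1}{w^2}\,\mathbf J\cdot\left[a\,\mathbf p-b\,(\mathbf p\cdot\hat{\mathbf k})\,\hat{\mathbf k}\right],\\
a=\frac{4}{2-z}-\frac{3z}{4-z},\qquad b=\frac{4(1-z)}{(2-z)^2}.\nonumber
\end{gather}
The spin average of $J_iJ_j^*$ is $2m^2\delta_{ij}$, and $|\mathbf p|=mv_{\rm rel}/2$. The flux and the phase space for identical scalars supply a factor $\sqrt{1-z}/(64\pi m^2)$. Averaging over angles gives
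\begin{gather}
\sigma v_{\rm rel}=\frac{m^2K(z)}{128\pi w^4}\,v_{\rm rel}^2,\\
K(z)=\sqrt{1-z}\,\left(a^2-\tfrac23ab+\tfrac13b^2\right).\nonumber
\end{gather}
For $z\to0$ this reduces to the known result $3y^4v_{\rm rel}^2/(128\pi m^2)$.

The thermal average is $\sigma_1T/m$, with $\sigma_1=3m^2K/(64\pi w^4)$. For two species, each with two spin states, the standard $p$-wave solution of the Boltzmann equation \cite{KT} is
\begin{gather}
\Omega h^2=\frac{4.28\times10^9\,x_f^2\gev^{-1}}{\sqrt{g_*}\,M_{\rm Pl}\,\sigma_1},\label{omega}\\
x_f=\ln A-\tfrac32\ln\ln A,\quad A=\frac{0.152\,M_{\rm Pl}\,m\,\sigma_1}{\sqrt{g_*}},\nonumber
\end{gather}
where $x_f=m/T_f$ and $M_{\rm Pl}=1.22\times10^{19}\gev$.

Choose $m=3\gev$ and $z=\frac12$, for which $a=47/21$, $b=8/9$ and $K=2.79$. Freeze-out occurs near $T_f=0.14\gev$, where $g_*\simeq25$ \cite{Borsanyi}. The value $\sigma_1=2.7\times10^{-7}\gev^{-2}$ gives $x_f=21.5$ and the observed $\Omega h^2=0.12$ \cite{Planck}. It corresponds to
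\begin{align}
w&=34\gev, & y&=0.087,\nonumber\\
\lambda&=1.9\times10^{-3}, & \lambda_p&=7.4\times10^{-5},\label{bench}\\
m_\varphi&=2.1\gev, & \theta&=4.0\times10^{-5}.\nonumber
\end{align}
We take $e_D=0.20$, so the gauge boson has a mass of $6.9\gev$. Equation~(\ref{eta}) then gives $\eta=0.985$, confirming that the dark scale comes from the Higgs field.

Equation~(\ref{omega}) and the velocity expansion are approximations. However, $\Omega\propto w^4$ up to logarithms at fixed masses. An error of a factor of two in $\Omega$ is absorbed by a $19\%$ change in $w$, which affects none of the conclusions below.

It remains to check that the DS stays at the SM temperature until freeze-out. Equation~(\ref{width}) gives $\Gamma_{\rm DS}=5\times10^{-8}\gev$, so it equilibrates at the weak scale. At $T_f$ the expansion rate is $1.3\times10^{-20}\gev$. The muon channel alone gives $\varphi$ the much larger width
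\begin{equation}
\Gamma_{\mu\mu}\simeq\frac{\theta^2m_\mu^2m_\varphi}{8\pi v^2}=2.5\times10^{-17}\gev,
\label{mumu}
\end{equation}
so decays and inverse decays keep $\varphi$ in equilibrium. In $\chi\varphi\to\chi\varphi$ at threshold, the two fermion poles cancel and scalar exchange leaves an amplitude of size $6y^2$. The cross section is $36y^4/[16\pi(m+m_\varphi)^2]=1.6\times10^{-6}\gev^{-2}$. At $T_f$ the $\varphi$ density is $2.6\times10^{-9}\gev^3$ and the relative speed is about $0.5$. The scattering rate, $2\times10^{-15}\gev$, is therefore ample for kinetic equilibrium.

\subsection{Laboratory and Astrophysical Constraints}
The point (\ref{bench}) passes the following tests.
\begin{itemize}
\item The nucleon cross section is $\sigma\simeq\sigma_0=5\times10^{-47}\cms$. Limits at $3\gev$ are near $10^{-43}\cms$ \cite{review}.
\item Equation~(\ref{BRphi}) gives $\mathrm{BR}(h\to\mathrm{DS})=1.3\times10^{-5}$.
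\item By Eq.~(\ref{mumu}), the $\varphi$ lifetime $\tau$ is below $27$~ns, so it decays long before nucleosynthesis. The DS has no massless states.
\item Annihilation at recombination and in galaxies is suppressed by $v_{\rm rel}^2$. The channels $3\varphi$, $A'\varphi$ and $A'A'$ are kinematically closed.
\item The branching ratio of $B^+\to K^+\varphi$ is about $0.5\,\theta^2=8\times10^{-10}$ \cite{Winkler}. LHCb searched for this decay with $\varphi\to\mu^+\mu^-$ and $\tau<1$~ns, and its strongest limit on the product of branching ratios is $2\times10^{-10}$ \cite{LHCb}. For such lifetimes $\mathrm{BR}(\varphi\to\mu^+\mu^-)=\tau\,\Gamma_{\mu\mu}<0.04$. The product is then below $4\times10^{-11}$, whatever the hadronic width.
\end{itemize}

The top of the remaining mass range is being probed by the xenon searches that now observe solar neutrinos \cite{low}. At $m_X=3$, $5$ and $10\gev$, the targets $\sigma_0$ are $0.5$, $1.7$ and $8.0$ in units of $10^{-46}\cms$. Any limit below $\kappa^4\sigma_0$ removes that mass for all weakly coupled conformal sectors with $G\simeq1$. We have not fitted these low-mass data, so the value $10\gev$ is conservative.

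\section{Conclusion}
\label{sec:conclusion}
If the Higgs mass term is the only scale, the whole DS rescales when ordinary matter displaces the Higgs field. This fixes the force between CDM and nucleons, and replaces the qualitative relation between mass and coupling in \cite{DFK} by a sum rule valid for any field content. The resulting floor cannot be lowered by interference among scalars. It survives at strong coupling with a factor no smaller than $4/9$.

Present data then exclude conformal CDM from $10\gev$ to $10\tev$. The ways out are a very light mediator or a dark scale that is mostly radiative. In the aligned models, the first requires $\lambda_p<8\times10^{-8}$. The second gives up the premise that the Higgs field sets the dark masses.

Below $10\gev$, the real singlet fails as a standard thermal relic, and so do candidates that annihilate in the $s$ wave with typical energy deposition. A pair of Majorana fermions charged under a dark $U(1)$ succeeds. Its nuclear cross section is determined by its mass, and the mixing angle of its mediator is determined by the two masses and the relic density.

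\end{document}
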